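\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{bipconj}{Bipartite strong edge coloring conjecture}
\newtheorem*{lllem}{Lov\'asz Local Lemma}
\newtheorem*{chernoff}{Chernoff's inequality}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sci}{\chi_s'}
\newcommand{\sm}{\setminus}
\newcommand{\core}{\operatorname{core}}

\title{A sharp bound for the strong chromatic index\\ of bipartite blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-1cm}

\begin{abstract}
Brualdi and Quinn Massey conjectured that $\sci(G)\leq ab$ for every bipartite graph $G$
whose sides have maximum degrees $a$ and $b$. We prove this bound, with no error term, for
every blow-up of a graph of maximum degree at most $c\sqrt{\Delta/\log\Delta}$, where
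$\Delta=\max\{a,b\}$ and $c>0$ is an absolute constant. We also prove it whenever all twin
classes on one side have at least logarithmic size. For an arbitrary bipartite graph, we show
that $Lab$ colors suffice to give $L$ colors to every edge, as soon as $L$ exceeds a constant
multiple of $\log\Delta$. All three results are best-possible in the number of colors.
\end{abstract}

\section{Introduction}

By K\H onig's theorem, the edges of a bipartite graph split into as many matchings as its
maximum degree. No comparable theorem is known for \emph{induced} matchings. A partition of
the edges of a graph $G$ into induced matchings is a \emph{strong edge coloring}, and the
least number of classes in such a partition is the \emph{strong chromatic index} $\sci(G)$.

Erd\H os and Ne\v set\v ril conjectured that $\sci(G)\leq\frac54\Delta^2$ for all graphs of
maximum degree~$\Delta$. For large $\Delta$, Molloy and Reed~\cite{MR97} were the first to
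bring the factor below~$2$, and Bruhn and Joos~\cite{BJ} lowered it to $1.93$. After further
progress~\cite{BPP,HJK,DHJKV,Wang}, Cheng and Wang~\cite{CW} recently proved the conjecture
for $\Delta\geq1275$.

Its bipartite companion is still open. We call $G$ an \emph{$(a,b)$-graph} if it is bipartite
with sides $A$ and $B$, where the largest degree in $A$ is $a\geq 1$ and the largest degree in
$B$ is~$b$.

\begin{bipconj}
$\sci(G)\leq ab$ for every $(a,b)$-graph $G$.
\end{bipconj}

The case $a=b$ is due to Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST89,FSGT90}, and the
general form to Brualdi and Quinn Massey~\cite{BQM}. The conjecture holds if
$\min\{a,b\}\leq3$; see Steger and Yu~\cite{SY}, Nakprasit~\cite{Nak} and Huang, Yu and
Zhou~\cite{HYZ}. For large degrees, Hao, Yang and Yu~\cite{HYY} obtained $1.676\,ab$, and
Davey et al.~\cite{DHJKV} obtained $1.6255\Delta^2$. Luo, Yu and Zhou~\cite{LYZ} then proved
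the fractional version of the conjecture, together with
\begin{equation}\label{asym}
\sci(G)\leq\left(1+12\,\Delta^{-1/4}\log^{1/2}\Delta\right)ab
\end{equation}
for large $\Delta=\max\{a,b\}$. Versions for the Ore-degree appear in~\cite{Ore}.

It remains to remove the error term. The obstacle is that some graphs need all $ab$ colors,
so that a random procedure cannot afford to waste any. We give a random procedure that wastes
none, and we show that it succeeds on a large class of graphs.

Two vertices are \emph{twins} if they have the same neighborhood. A \emph{blow-up} of a graph
$F$ is obtained by replacing each vertex with a non-empty stable set, and each edge with a
complete bipartite graph between the corresponding sets. The sets may have arbitrary sizes.
We prove:

\begin{theorem}\label{thm:blowup}
There is a constant $C$ such that an $(a,b)$-graph $G$ of maximum degree $\Delta$ satisfies
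\[
\sci(G)\leq ab
\]
whenever one of the following holds:
\begin{enumerate}[\rm (i)]
\item $G$ is a blow-up of a graph of maximum degree $k$, where $Ck^2\log(2\Delta)\leq\Delta$; or
\item every twin class in $A$ has at least $C\log(2\Delta)$ vertices.
\end{enumerate}
\end{theorem}

Condition~(i) puts no restriction on the order of $G$, on the sizes of the classes, or on the
ratio of $a$ and $b$. For large $\Delta$ it covers all the extremal graphs described in
Section~\ref{sec:tight}, and it continues to hold if up to $\Delta^{1/2-\eta}$ of their
vertices are rewired arbitrarily, for fixed $\eta>0$, provided that this leaves at most
$\Delta^{1/2-\eta}$ distinct neighborhoods.

Our second result needs no assumption on the graph. In an \emph{$L$-fold strong edge coloring}
every edge receives $L$ colors, and the edges that share a color form an induced matching.
The fractional theorem of~\cite{LYZ} provides such a coloring with $Lab$ colors for some $L$
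that may depend on $G$. The conjecture asks for $L=1$. We show that every $L$ above a
logarithmic threshold works.

\begin{theorem}\label{thm:fold}
There is a constant $C$ such that every $(a,b)$-graph of maximum degree $\Delta$ has an
$L$-fold strong edge coloring with $Lab$ colors, for every integer $L\geq C\log(2\Delta)$.
\end{theorem}

We do not prove the conjecture for all bipartite graphs. Section~\ref{sec:further} describes
what stands in the way.

Two ingredients of the proof come from earlier work. The first is the greedy coloring along an
order of $A$, which is the column lemma of Luo, Yu and Zhou~\cite{LYZ}. The second is the idea
of handing colors to the center of a star and distributing them among its edges by Hall's
theorem, with the Local Lemma guaranteeing Hall's condition everywhere. Alon, McDiarmid and
Reed~\cite{AMR} used this idea for star arboricity. What we add is a coloring procedure for
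which Hall's condition holds with room to spare, even when the number of colors is tight.

\medskip
All graphs are finite and simple, logarithms are natural, and $[n]=\{1,\ldots,n\}$. We make no
attempt to optimize constants.

\section{Outline and proof of Theorems~\ref{thm:blowup} and~\ref{thm:fold}}\label{sec:outline}

Both theorems follow from a statement about weighted graphs. Let $H$ be a bipartite graph with
sides $A$ and $B$, and let $h$ assign a positive integer to each vertex of $A$. We write
$h(T)=\sum_{x\in T}h(x)$. An \emph{$h$-coloring} gives $h(x)$ colors to every edge $xy$ with
$x\in A$, so that the edges sharing a color form an induced matching of $H$.

\begin{theorem}\label{thm:weighted}
There is a constant $C_0$ with the following property. Let $H$ and $h$ be as above, let $H$
have maximum degree $\Delta\geq1$, and let $a,b$ be positive integers such that
\[
d(x)\leq a\ \text{ for all }x\in A,\qquad h(N(y))\leq b\ \text{ for all }y\in B.
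\]
Call $x\in A$ \emph{small} if $h(x)<C_0\log(2\Delta)$, and \emph{large} otherwise. Suppose
that every small vertex $x$ is assigned a set $I(x)\subseteq[\lfloor b/2\rfloor]$ of size
$h(x)$, so that distinct small vertices with a common neighbor have disjoint sets. Then $H$
has an $h$-coloring with $ab$ colors.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:blowup} and~\ref{thm:fold}]
Put $C=2C_0$. For Theorem~\ref{thm:fold}, apply Theorem~\ref{thm:weighted} to the graph itself,
with all weights equal to $L$ and with $Lb$ in place of $b$. There are no small vertices.

For Theorem~\ref{thm:blowup}, we partition $A$ into sets of twins. In case~(ii) we take the
twin classes. In case~(i) we first name the sides so that $b=\Delta$, and then take the classes
of the blow-up. Form $H$ by replacing each of these sets with a single vertex, whose weight is
the size of the set. Then $\Delta(H)\leq\Delta$, and the degree conditions of
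Theorem~\ref{thm:weighted} hold.

In case~(ii) no vertex is small. In case~(i), each $x\in A(H)$ has a common neighbor with at
most $k(k-1)\leq k^2-1$ other vertices. Since $k^2C_0\log(2\Delta)\leq b/2$, the sets $I(x)$
can be chosen greedily.

In both cases $H$ has an $h$-coloring with $ab$ colors. Distribute the $h(x)$ colors of each
edge $xy$ among the $h(x)$ edges of $G$ that it represents. Two edges of $G$ with the same
color then represent distinct edges of an induced matching of $H$. Hence they are disjoint,
and no edge of $G$ joins them.
\end{proof}

For Theorem~\ref{thm:weighted} we color the vertices of $B$ rather than the edges. A
\emph{column} is a map $\phi$ from a subset of $B$ to $[a]$. We say that $x\in A$
\emph{serves} its neighbor $y$ in $\phi$ if $y$ is colored and no other neighbor of $x$ has
the color $\phi(y)$. The proof rests on two lemmas. The first turns $b$ columns into an edge
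coloring.

\begin{lemma}\label{lem:hall}
Let $\phi_1,\ldots,\phi_b$ be columns. Suppose that for every $y\in B$ and every
$T\subseteq N(y)$ there are at least $h(T)$ indices $j$ such that some vertex of $T$ serves
$y$ in $\phi_j$. Then $H$ has an $h$-coloring with $ab$ colors.
\end{lemma}

The second supplies random columns.

\begin{lemma}\label{lem:column}
There is a constant $\epsilon\in(0,1)$ with the following property. Suppose that $d(x)=a$ for
all $x\in A$ and that $1\leq h(N(y))\leq b$ for all $y\in B$. Then independent random
variables, attached to the vertices of $H$, can be used to define a column $\phi$ and
non-empty sets $R(y)\subseteq N(y)$ such that for every $y\in B$:
\begin{enumerate}[\rm (i)]
\item every vertex of $R(y)$ serves $y$ in $\phi$;
\item $R(y)$ is determined by the variables at distance at most~$5$ from $y$; and
\item for every $T\subseteq N(y)$,
\[
\bP[R(y)\cap T\neq\emptyset]\geq\frac{h(T)}{h(N(y))}
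+\epsilon\,\frac{h(T)\,h(N(y)\sm T)}{b^2}.
\]
\end{enumerate}
\end{lemma}

The greedy coloring along a random order of $A$ gives the first term in~(iii). With that term
alone, the hypothesis of Lemma~\ref{lem:hall} would only just hold in expectation, and random
fluctuations could destroy it. The second term absorbs these fluctuations. It vanishes for
$T=N(y)$, as it must for a complete bipartite graph. For this one set, however, nothing
fluctuates, because $y$ is served in every column.

This is also where we depart from~\cite{LYZ}. There, every edge picks one of many short
columns. The load of a column around a vertex then varies, which contributes to the error
in~\eqref{asym}. We use exactly $b$ columns of $a$ colors each, and we decide only at the end
which edge is colored from which column.

\section{From columns to edge colors}\label{sec:hall}

\begin{proof}[Proof of Lemma~\ref{lem:hall}]
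Fix $y\in B$. By Hall's theorem, applied to $h(x)$ copies of each $x\in N(y)$, there are
pairwise disjoint sets $J(xy)\subseteq[b]$ with $|J(xy)|=h(x)$ such that $x$ serves $y$ in
$\phi_j$ for all $j\in J(xy)$. Give the edge $xy$ the colors $(j,\phi_j(y))$ with
$j\in J(xy)$. All colors lie in $[b]\times[a]$.

Suppose that distinct edges $xy$ and $x'y'$, with $x,x'\in A$, both have the color $(j,c)$.
As the sets $J$ at a vertex of $B$ are disjoint, we have $y\neq y'$. Since $x$ serves $y$ in
$\phi_j$ and $\phi_j(y')=\phi_j(y)$, the vertex $y'$ is not adjacent to $x$. Likewise, $y$ is
not adjacent to $x'$. In particular $x\neq x'$, and the two edges form an induced matching.
\end{proof}

Our columns are built with the following \emph{greedy step} from~\cite{LYZ}. Given a column
and a vertex $x\in A$, we give the uncolored neighbors of $x$ distinct colors that do not yet
appear on $N(x)$. This is possible because $|N(x)|\leq a$. Afterwards all of $N(x)$ is colored,
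so later steps do not change anything on $N(x)$. Consequently,
\begin{equation}\label{greedy}
\text{$x$ serves every vertex that is colored in the greedy step at $x$.}
\end{equation}

\section{The bounds are best-possible}\label{sec:tight}

In $K_{a,b}$ every induced matching has a single edge, so $ab$ colors are needed. There is also
a two-parameter family of extremal graphs, whose balanced members appear in~\cite{FGST89}.
For $0<p<b$ and $0<q<a$, blow up an $8$-cycle so that its classes have the sizes
\[
p,\quad q,\quad b-p,\quad a-q,\quad p,\quad q,\quad b-p,\quad a-q
\]
in cyclic order. The result is an $(a,b)$-graph with $2ab$ edges. An induced matching in a
blow-up projects injectively to an induced matching of the original graph, so here it has at
most two edges. Hence every $L$-fold strong edge coloring needs at least $Lab$ colors. Thus the
number of colors in Theorems~\ref{thm:blowup} and~\ref{thm:fold} cannot be lowered.

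\section{The coloring procedure}\label{sec:procedure}

In this section we prove Lemma~\ref{lem:column}. We want a vertex $y$ to have a reasonable
chance of being served by its first \emph{two} neighbors in a random order. The colors chosen
in greedy steps depend on choices made arbitrarily far away, so we cannot rely on them for
this. Instead, we first place some special colors around the earliest vertices by a local rule,
in such a way that the greedy steps cannot disturb them.

Put $\tau=10^{-4}$ and $m=\lceil a/4\rceil$. The colors $1,\ldots,m$ are \emph{special}. We
draw the following independent random variables:
\begin{itemize}
\item for each $x\in A$, a time $t_x$ that is exponentially distributed with rate $h(x)/b$;
\item for each $y\in B$, a uniform color $\gamma_y\in[a]$ and a uniform label $\ell_y\in[0,1]$.
\end{itemize}
We ignore ties, which have probability~$0$. A vertex $x\in A$ is \emph{early} if
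$t_x\leq\tau$. This has probability at most $\tau h(x)/b$. Let $K$ be the set of early
vertices.

Two distinct vertices of $A$ are \emph{close} if they have at least $a/2$ common neighbors.
For $Z\subseteq K$, put
\[
\core(Z)=\{y\in B: N(y)\cap K=Z\}.
\]
A \emph{block} is a set $Z\subseteq K$ of one or two vertices such that $Z$ is a component of
the closeness graph on $K$ and $|\core(Z)|\geq m$. Distinct blocks are disjoint, and so are
their cores.

A vertex $y\in B$ is a \emph{bridge} if all of the following hold: it has exactly two early
neighbors $x$ and $z$; both $\{x\}$ and $\{z\}$ are blocks; $\gamma_y$ is special; and
$\gamma_v\neq\gamma_y$ for all other $v\in N(x)\cup N(z)$.

The column $\phi$ is constructed in three steps.
\begin{enumerate}
\item Give every bridge $y$ the color $\gamma_y$.
\item For every block $Z$, take the special colors that were not used in step~1 on a neighbor
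of $Z$. Put each of them on one vertex of $\core(Z)$, using distinct vertices and choosing
those with the smallest labels.
\item Order $A$ so that the members of blocks come first, then the other early vertices, and
then the rest. Within each group, order by increasing time. Perform the greedy step at every
vertex of $A$ in this order.
\end{enumerate}
Step~2 is possible since a core contains no bridge and has at least $m$ vertices. No bridge is
adjacent to a block of size two, so for such a block all $m$ special colors are placed in
step~2.

Call $y$ \emph{precolored} if it receives its color in step~1 or~2. For a precolored vertex we
put $R(y)=N(y)\cap K$. For any other $y\in B$, let $R(y)$ consist of the first neighbor of $y$
in the order of step~3.

\begin{proof}[Proof of Lemma~\ref{lem:column}]
(i) If $y$ is not precolored, this follows from~\eqref{greedy}. Now let $x$ belong to a block
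$Z$. The precolored neighbors of $x$ are the bridges adjacent to $x$, which have distinct
colors, and the vertices chosen in $\core(Z)$. So after step~2 each special color appears
exactly once on $N(x)$. It follows that no member of a block uses a special color in its greedy
step. Once these members have had their turn, $N(x)$ is completely colored. Thus $x$ serves all
its precolored neighbors. Since every early neighbor of a precolored vertex lies in a block,
(i) follows.

\medskip
(ii) Whether $x\in A$ lies in a block, and in which one, is determined by the times at
distance at most~$4$ from $x$. If $y$ has at most one early neighbor, then $R(y)$ consists of
the neighbor with the smallest time, whether or not $y$ is precolored. If $y$ has at least two
early neighbors, then it is precolored only if it is a bridge or is chosen in the core of a
block of size two. Given the blocks that meet $N(y)$, this is decided by the variables at
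distance at most~$2$ from $y$. These blocks and the times on $N(y)$ also determine the first
neighbor of $y$ in step~3. This proves~(ii).

\medskip
(iii) Put $T'=N(y)\sm T$. We may assume that $T$ and $T'$ are non-empty. Write $p=h(T)/b$ and
$q=h(T')/b$, so that $p+q\leq1$. Consider the events
\begin{align*}
S&:\ R(y)\cap T\neq\emptyset,\\
F&:\ \text{the neighbor of $y$ with the smallest time lies in $T$},\\
E&:\ \text{both $T$ and $T'$ contain an early vertex}.
\end{align*}
Then $\bP[F]=p/(p+q)=h(T)/h(N(y))$ and
\begin{equation}\label{probE}
\bP[E]=(1-e^{-\tau p})(1-e^{-\tau q})\geq\tfrac12\tau^2pq.
\end{equation}

Suppose that $F$ occurs but $E$ does not. If $y$ has no early neighbor, then $R(y)$ consists of
the neighbor with the smallest time. Otherwise all early neighbors of $y$ lie in $T$, and
$R(y)$ consists of early vertices. Either way $S$ occurs. Hence $F\sm S\subseteq E$, and
\begin{equation}\label{difference}
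\bP[S]-\bP[F]\geq\bP[E]\,\bigl(\bP[S\sm F\mid E]-\bP[F\sm S\mid E]\bigr).
\end{equation}

Condition on $E$. Reveal the vertices of $T$ in a fixed order until an early one is found. The
probability that one of the remaining vertices is early as well is at most $\tau p\leq\tau$.
The same applies to $T'$. So with probability at least $1-2\tau$, the vertex $y$ has exactly
two early neighbors, $x\in T$ and $z\in T'$.

Condition further on $N(y)\cap K=\{x,z\}$, and let $W=K\sm\{x,z\}$. Each vertex $w$ still lies
in $W$ with probability at most $\tau h(w)/b$. Because
\[
\sum_{w\in A}h(w)\,|N(w)\cap N(x)|=\sum_{v\in N(x)}h(N(v))\leq ab,
\]
the vertices close to $x$ have total weight at most $2b$. So $W$ contains one of them with
probability at most $2\tau$. Moreover, each $v\in N(x)$ has a neighbor in $W$ with probability
at most $\tau$. By Markov's inequality, this happens for more than $a/4$ vertices of $N(x)$
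with probability at most $4\tau$. The same estimates hold for $z$.

Call $K$ \emph{good} if $y$ has exactly two early neighbors $x\in T$ and $z\in T'$, no vertex
of $W$ is close to $x$ or $z$, and each of $N(x)$ and $N(z)$ contains at most $a/4$ vertices
with a neighbor in $W$. We have shown that
\begin{equation}\label{good}
\bP[K\text{ is good}\mid E]\geq1-14\tau.
\end{equation}

Fix a good set $K$. We claim that
\begin{equation}\label{claim}
\text{$x$ and $z$ lie in blocks, and $y$ is precolored with probability at least $\tfrac1{30}$.}
\end{equation}
Suppose first that $x$ and $z$ are close. Then $\{x,z\}$ is a component of the closeness graph
on $K$. Its core has at least $a/2-a/4$ vertices, and hence at least $m$. So $\{x,z\}$ is a
block. The core contains $y$ and has at most $a$ vertices, so $y$ is chosen in step~2 with
probability at least $m/a\geq\frac14$.

Suppose now that $x$ and $z$ are not close, which implies $a\geq2$. Then $\{x\}$ and $\{z\}$
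are components. As $|N(x)\sm N(z)|>a/2$, the core of $\{x\}$ has more than $a/4$ vertices, and
so has the core of $\{z\}$. Hence both are blocks. There are at most $2(a-1)$ vertices other
than $y$ in $N(x)\cup N(z)$. So $y$ is a bridge with probability at least
\[
\frac ma\left(1-\frac1a\right)^{2(a-1)}\geq\frac1{4e^2}>\frac1{30}.
\]
This proves~\eqref{claim}.

Since $x$ and $z$ lie in blocks, they are ordered by time in step~3. If $F$ occurs, then $x$ is
therefore the first neighbor of $y$, and $x\in R(y)$ whether or not $y$ is precolored. So
$F\sm S$ cannot occur when $K$ is good.

On the other hand, $S\sm F$ occurs if $y$ is precolored and $t_z<t_x$. Given $K$, these two
events are independent, because steps~1 and~2 depend on the times only through $K$. Also given
$K$, the times $t_x$ and $t_z$ are independent. As their rates are at most~$1$, both have
density at least $e^{-\tau}/\tau$ on $[0,\tau]$. Thus $t_z<t_x$ has probability at least
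$e^{-2\tau}/2\geq\frac13$. With~\eqref{good} and~\eqref{claim} we obtain
\[
\bP[S\sm F\mid E]-\bP[F\sm S\mid E]\geq\frac{1-14\tau}{90}-14\tau\geq\frac1{125}.
\]
By~\eqref{probE} and~\eqref{difference}, statement~(iii) holds with $\epsilon=\tau^2/250$.
\end{proof}

\section{Concentration for Hall's condition}\label{sec:concentration}

We use two standard tools; see \cite[Theorems~2.1 and~2.8]{JLR} and~\cite{MR02}.

\begin{chernoff}
Let $X$ be a sum of independent indicator variables, with mean $\mu$. Then for $s>0$,
\[
\bP[X\leq\mu-s]\leq\exp\left(-\frac{s^2}{2\mu}\right)\quad\text{and}\quad
\bP[X\geq\mu+s]\leq\exp\left(-\frac{s^2}{2(\mu+s/3)}\right).
\]
\end{chernoff}

\begin{lllem}
Consider finitely many events, each of probability at most $p<1$ and each mutually independent
of all but at most $d\geq 1$ of the others. If $4pd\leq1$, then with positive probability none
of them occurs.
\end{lllem}

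\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $\epsilon$ be the constant of Lemma~\ref{lem:column}, and put $C_0=2800/\epsilon^2$. We
delete isolated vertices and take $a$ to be the largest degree in $A$. By attaching new leaves
to the vertices of $A$, we may assume that they all have degree $a$. This changes neither
$\Delta$ nor the hypotheses.

We construct columns $\phi_1,\ldots,\phi_b$ independently. For $y\in B$, let $M_y$ be the set
of its large neighbors.

Let $j\leq b/2$. Starting with the empty column, perform the greedy step first at all small
vertices $x$ with $j\in I(x)$. Then perform it at all large vertices, in the order of
independent exponential times with rates $h(x)$. If $M_y\neq\emptyset$, let $R_j(y)$ consist of
the vertex of $M_y$ with the smallest time.

Let $j>b/2$. Apply Lemma~\ref{lem:column} to the subgraph induced by the large vertices and
their neighbors. This gives $\phi_j$, and it gives a set $R_j(y)\subseteq M_y$ for every $y$
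with $M_y\neq\emptyset$.

Fix $y\in B$. The sets $I(x)$ of the small neighbors $x$ of $y$ are pairwise disjoint.
By~\eqref{greedy}, such a neighbor $x$ serves $y$ in $\phi_j$ for each of the $h(x)$ indices
$j\in I(x)$. Let $J_y$ be the set of indices in $[b]$ that lie in none of these sets. For
$j\in J_y$, all vertices of $R_j(y)$ serve $y$ in $\phi_j$. For non-empty $T\subseteq M_y$, put
\[
X_{y,T}=|\{j\in J_y: R_j(y)\cap T\neq\emptyset\}|.
\]
By Lemma~\ref{lem:hall}, it is enough to find an outcome in which $X_{y,T}\geq h(T)$ for all
$y$ and $T$.

Write $M=M_y$ and $n=|J_y|$. Since $h(N(y))\leq b$, we have $n\geq h(M)$. Since $J_y$ contains
all indices above $b/2$, we also have $n\geq b/2$. The set $T=M$ causes no trouble, as
$X_{y,M}=n$ always.

Let $T$ be a non-empty proper subset of $M$, and put $T'=M\sm T$, $u=h(T)$ and $v=n-u$. Note
that $v\geq h(T')$. The variable $X=X_{y,T}$ is a sum of $n$ independent indicators. Each has
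mean at least $u/h(M)$, and at least $b/2$ of them gain the second term in
Lemma~\ref{lem:column}(iii). Using $h(M)\leq n$ and $b\leq2n$, we get
\begin{align*}
\bE[X]-u&\geq\frac{u\,(n-h(M))}{h(M)}+\frac{\epsilon\,u\,h(T')}{2b}\\
&\geq\frac{\epsilon}{4}\cdot\frac{u\,(n-h(M)+h(T'))}{n}
=\frac\epsilon4\cdot\frac{uv}{u+v}\geq\frac\epsilon8\min\{u,v\}.
\end{align*}
If $u\leq v$, we apply the lower tail bound to $X$. The expression $(\mu-u)^2/(2\mu)$ is
increasing for $\mu\geq u$, so
\[
\bP[X<u]\leq\exp\left(-\frac{(\epsilon u/8)^2}{2u(1+\epsilon/8)}\right)
\leq e^{-\epsilon^2u/200}.
\]
If $v<u$, we apply the upper tail bound to $n-X$, whose mean is at most $(1-\epsilon/8)v$. This
gives
\[
\bP[X<u]=\bP[n-X>v]\leq\exp\left(-\frac{(\epsilon v/8)^2}{2v}\right)
\leq e^{-\epsilon^2v/200}.
\]
All vertices of $M$ are large, and $v\geq h(T')$. With $\rho=(2\Delta)^{-14}$, the choice of
$C_0$ therefore yields
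\[
\bP[X_{y,T}<h(T)]\leq\rho^{|T|}+\rho^{|T'|}.
\]

Let $D_y$ be the event that $X_{y,T}<h(T)$ for some $T\subseteq M_y$. As $|M_y|\leq\Delta$,
\[
\bP[D_y]\leq2\left((1+\rho)^\Delta-1\right)\leq4\Delta\rho=2(2\Delta)^{-13}.
\]
By Lemma~\ref{lem:column}(ii), the event $D_y$ is determined by random variables attached to
vertices at distance at most~$5$ from $y$. So it is mutually independent of the events $D_{y'}$
with $y'$ at distance more than~$10$ from $y$. At most $(1+\Delta)^{10}\leq(2\Delta)^{10}$
vertices lie within distance~$10$ of $y$, and
\[
4\cdot2(2\Delta)^{-13}\cdot(2\Delta)^{10}\leq1.
\]
By the Local Lemma there is an outcome in which no $D_y$ occurs. This completes the proof.
\end{proof}

\section{How to possibly do without twins}\label{sec:further}

We close with some informal remarks. Lemmas~\ref{lem:hall} and~\ref{lem:column} hold for
arbitrary weights, and in particular when all weights are~$1$. Large weights enter only in the
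union bound of Section~\ref{sec:concentration}. There they make both $h(T)$ and $h(M\sm T)$ at
least logarithmic, and they keep the number of sets $T$ small in comparison.

With unit weights, independent columns can fail at either end of this range. Suppose that
$a=b$, that $x$ lies in an almost complete bipartite subgraph, and that $xy$ is its only edge
leaving that subgraph. Then $x$ typically serves $y$ in only a bounded number of the $b$
columns, and possibly in none. At the other end, a single vertex may be the only one to serve
$y$ in two different columns, and then one of these columns is of no use to $y$.

The sets $I(x)$ of Theorem~\ref{thm:weighted} avoid both problems by giving each small vertex
columns of its own. This works only as long as few small vertices are near each other. To
prove the full conjecture for large degrees along these lines, one would need to serve the
edges at many nearby small vertices without wasting a column at any vertex of $B$. We have not
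found a way to do this.

\begin{thebibliography}{99}

\bibitem{AMR} N.~Alon, C.~McDiarmid and B.~Reed, \emph{Star arboricity}, Combinatorica
\textbf{12} (1992), 375--380.

\bibitem{BPP} M.~Bonamy, T.~Perrett and L.~Postle, \emph{Colouring graphs with sparse
neighbourhoods: bounds and applications}, J.~Combin. Theory Ser.~B \textbf{155} (2022),
278--317.

\bibitem{BQM} R.~A.~Brualdi and J.~J.~Quinn Massey, \emph{Incidence and strong edge colorings
of graphs}, Discrete Math. \textbf{122} (1993), 51--58.

\bibitem{BJ} H.~Bruhn and F.~Joos, \emph{A stronger bound for the strong chromatic index},
arXiv:1504.02583.

\bibitem{CW} J.~Cheng and R.~Wang, \emph{The Erd\H os--Ne\v set\v ril conjecture for graphs of
large maximum degree}, arXiv:2612.29989.

\bibitem{DHJKV} E.~Davey, E.~Hurley, R.~de Joannis de Verclos, R.~J.~Kang and J.~Volec,
\emph{Strong edge-colouring via local flag algebras}, arXiv:2607.17421.

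\bibitem{FGST89} R.~J.~Faudree, A.~Gy\'arf\'as, R.~H.~Schelp and Zs.~Tuza, \emph{Induced
matchings in bipartite graphs}, Discrete Math. \textbf{78} (1989), 83--87.

\bibitem{FSGT90} R.~J.~Faudree, R.~H.~Schelp, A.~Gy\'arf\'as and Zs.~Tuza, \emph{The strong
chromatic index of graphs}, Ars Combin. \textbf{29B} (1990), 205--211.

\bibitem{HYY} Y.~Hao, T.~Yang and X.~Yu, \emph{Strong chromatic index of bipartite graphs},
arXiv:2606.23824.

\bibitem{HYZ} M.~Huang, G.~Yu and X.~Zhou, \emph{The strong chromatic index of
$(3,\Delta)$-bipartite graphs}, Discrete Math. \textbf{340} (2017), 1143--1149.

\bibitem{HJK} E.~Hurley, R.~de Joannis de Verclos and R.~J.~Kang, \emph{An improved procedure
for colouring graphs of bounded local density}, Adv. Comb. (2022), Paper No.~7.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{LYZ} R.~Luo, G.~Yu and X.~Zhou, \emph{The Brualdi--Quinn conjecture on strong
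edge-coloring holds fractionally and asymptotically}, arXiv:2611.10883.

\bibitem{MR97} M.~Molloy and B.~Reed, \emph{A bound on the strong chromatic index of a graph},
J.~Combin. Theory Ser.~B \textbf{69} (1997), 103--109.

\bibitem{MR02} M.~Molloy and B.~Reed, \emph{Graph colouring and the probabilistic method},
Springer, 2002.

\bibitem{Nak} K.~Nakprasit, \emph{A note on the strong chromatic index of bipartite graphs},
Discrete Math. \textbf{308} (2008), 3726--3728.

\bibitem{SY} A.~Steger and M.-L.~Yu, \emph{On induced matchings}, Discrete Math. \textbf{120}
(1993), 291--295.

\bibitem{Wang} R.~Wang, \emph{Strong edge coloring via random star forests}, arXiv:2612.02357.

\bibitem{Ore} \emph{Strong edge coloring of bipartite graphs with restricted Ore-degree},
arXiv:2612.15484.

\end{thebibliography}

\end{document}
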